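# Nonlinear stability of the Hadamard–Rybczynski drop, with the sharp threshold Bo⁻³

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spherical viscous drop can translate steadily under gravity in Stokes flow. We prove that this solution is nonlinearly asymptotically stable for every positive surface tension and every viscosity ratio in $(0,\infty)$. No symmetry is assumed, and the initial interface may have corners. We also determine the stability threshold at large Bond number. Perturbations of size $\delta\,\mathrm{Bo}^{-3}$ keep slope $O(\delta)$ and decay, and some smooth perturbations of this size reach a slope comparable to $\delta$.

## 1. Introduction

### The problem

A drop $\Omega(t)\subset\mathbb R^3$ of volume $4\pi/3$ and viscosity $\mu=\lambda\in(0,\infty)$ moves in a fluid of viscosity $\mu=1$. Its boundary $\Gamma(t)$ has outer normal $n$ and mean curvature $H$, with $H=2$ on the unit sphere. After subtracting the hydrostatic pressure, the equations are

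$$
\begin{gathered}
\operatorname{div}\Sigma=0,\quad \operatorname{div}u=0\ \text{ off }\Gamma,\qquad \Sigma=2\mu\,\mathbb Du-pI,\qquad u\to0\text{ at }\infty,\\
[\![u]\!]=0,\qquad [\![\Sigma]\!]n=(g\kappa\,x\cdot e-\sigma H)n,\qquad \Gamma\text{ has normal velocity }u\cdot n .
\end{gathered}\tag{1}
$$

Here $\mathbb D$ is the symmetric gradient, $[\![\cdot]\!]$ is the inner minus the outer trace, $e$ is the direction of the net buoyancy force, and $\kappa=3(2+3\lambda)$.

The Bond number is $\mathrm{Bo}=\kappa g/\sigma$. We choose the unit of time so that $\max(g,\sigma)=1$. Then

$$\sigma=\min(1,\kappa/\mathrm{Bo}).$$

**All constants below depend only on $\lambda$.**

Let $\mathbb B$ be the unit ball and $S=\partial\mathbb B$. Write $x=r\omega$ with $\omega\in S$, and $z=\omega\cdot e$. Hadamard and Rybczynski [1] found that the sphere translates with velocity $c_0=2(1+\lambda)g\,e$. The flow is

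$$
u_0=\begin{cases}c_0+g\big((1-2r^2)e+r^2z\omega\big),&r<1,\\[2pt]
g(1+\tfrac32\lambda)r^{-1}(e+z\omega)+\tfrac12g\lambda r^{-3}(e-3z\omega),&r>1,\end{cases}\tag{2}
$$

and we call its pressure $p_0$. On $S$ we have $u_0-c_0=-g\nabla z$, where the gradient of a function on $S$ is tangential. This field sweeps perturbations towards the rear pole $-e$.

### Previous results

Kojima, Hinch and Acrivos [2] concluded from a linear modal analysis that any positive surface tension stabilizes the drop. The computations of Koh and Leal [3] and Pozrikidis [4] show that finite perturbations nevertheless grow into tails or cavities when the surface tension is weak. Gallino, Zhu and Gallaire [5] attributed this to transient growth and computed critical amplitudes numerically. Bonnivard and Mecherbet [6] studied instability without surface tension; for shape perturbations their evidence is numerical.

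Without gravity, nonlinear stability of the sphere is known in subcritical spaces; see Günther–Prokert [7] and Prüss–Simonett [8]. At critical Lipschitz regularity, García-Juárez, Haziot, Kuo, Mori and Zhou [9] proved stability of spheres for the three-dimensional Peskin problem.

The closest result with gravity is that of Gancedo, García-Juárez, Haziot, Patel and Strain [10]. It concerns a bubble in a porous medium, with equal viscosities. Its smallness condition depends on the Bond number in an unspecified way.

To my knowledge, nonlinear stability of (2) at arbitrary Bond number has not been proved before, and the scaling of the threshold was not known.

### Results

Write a nearly spherical interface as

$$\Gamma=\{c+R(\omega)\omega\},\qquad h=(R^3-1)/3 .$$

Let $h_l$ be the component of $h$ in the spherical harmonics of degree $l$, and let $\Pi$ project onto degrees $l\ge2$. The volume constraint says $h_0=0$. The centre $c$ can be chosen so that $h_1=0$ (Section 7, Step 4).

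Let $\|\cdot\|_s$ be the $H^s(S)$ norm and $\|\cdot\|_\infty$ the supremum norm. Put

$$E(h)=\|h\|_{-1}+\sigma^4\|h\|_3,\qquad \gamma=\frac{40(1+\lambda)}{(2\lambda+3)(19\lambda+16)} .$$

The number $\gamma\sigma$ is the classical relaxation rate of a drop without gravity.

**Theorem 1 (stability).** There are $\varepsilon_0,C>0$ such that the following holds for every Bond number. Suppose $h^{\rm in}=\Pi h^{\rm in}$ and $\varepsilon:=E(h^{\rm in})\le\varepsilon_0\sigma^3$. Then (1) has a global solution with initial value $h^{\rm in}$ and

$$h=\Pi h\in C([0,\infty);H^3)\cap L^2_{\rm loc}([0,\infty);H^{7/2}).$$

It is unique in this class, $c(t)-c_0t$ converges, and

$$E(h(t))+\sigma^2\|h(t)\|_\infty+\sigma^3\|\nabla h(t)\|_\infty\le C\varepsilon e^{-\gamma\sigma t}.$$

**Theorem 2 (sharpness).** There are a smooth axisymmetric $h^*=\Pi h^*$ and constants $c_1,c_2,\delta_*,\sigma_*>0$ with the following property. Let $g=1$, $\sigma\le\sigma_*$ and $0<\delta\le\delta_*$. Then the solution with initial value $\delta\sigma^3h^*$ satisfies

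$$\|\nabla h(t_\sigma)\|_\infty\ge c_2\delta\qquad\text{at }t_\sigma=\log(c_1/\sigma).$$

If $\sigma/\delta$ is small enough, $\Omega(t_\sigma)$ is not convex.

**Theorem 3 (corners).** There are $\varepsilon_1,C>0$ such that the following holds for every Bond number. Suppose the initial drop has volume $4\pi/3$ and $\varepsilon:=\|R^{\rm in}-1\|_{W^{1,\infty}}\le\varepsilon_1\sigma^3$. Then (1) has a global solution that attains the initial interface uniformly and is of class $H^3$ for $t>0$. For suitable centres $c(t)$,

$$\|R(t)-1\|_{W^{1,\infty}}\le C\sigma^{-3}\varepsilon\,e^{-\gamma\sigma t}.$$

Consequently, fix a small $\delta$ and measure data in $W^{1,\infty}$ or in a fixed $H^k$, $k\ge3$. The largest size of perturbation that guarantees slope at most $\delta$ for all time is comparable to $\delta\,\mathrm{Bo}^{-3}$ as $\mathrm{Bo}\to\infty$. There is no logarithmic gap.

Sharpness is meant in this sense. We do not prove that larger data fail to return to the sphere. For merely Lipschitz data, we obtain uniqueness only within the parametrized class used in Section 7.

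### Method

We follow the scheme of [9]: compute the linearization exactly in vector spherical harmonics, remove the neutral modes by modulation, and smooth corners in a scale-invariant time-weighted norm. Three further ingredients are needed.

1. Gravity makes the linearization non-diagonal, and it dominates surface tension when $\mathrm{Bo}$ is large. We show that the gravity part is exactly skew-adjoint in a norm equivalent to $H^{-1}$.
2. The nonlinearity must then be estimated in $H^{-1}$, where Sobolev embedding just fails. Symmetry of the stress supplies the missing cancellation.
3. The fluid velocity can be unbounded near a corner. We use a parametrization whose slip relative to the fluid stays bounded.

## 2. The Stokes problem near the sphere

In integrals over the reference domain, $\mu=\lambda$ in $\mathbb B$ and $\mu=1$ outside. Consider

$$\int(2\mu\mathbb Dv-\pi I):\nabla\varphi=\int K:\nabla\varphi+\mathfrak f(\varphi)\quad(\varphi\in\dot H^1),\qquad \operatorname{div}v=k.\tag{3}$$

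For $K,k\in L^2$ and $\mathfrak f\in H^{-1/2}(S)$, there is a unique solution $(v,\pi)\in\dot H^1\times L^2$. Write $(\nabla v,\pi)=\mathcal S(K,k)+\mathcal S\mathfrak f$.

We use two standard regularity facts for this transmission problem (cf. [8]). They follow by taking tangential difference quotients and recovering normal derivatives from the equations.

* **(E1)** For $j\ge0$,
$$\|(\nabla v,\pi)\|_{H^j(\mathbb R^3\setminus S)}\lesssim_j\|(K,k)\|_{H^j(\mathbb R^3\setminus S)}+\|\mathfrak f\|_{j-1/2}.$$
* **(E2)** If the data vanish in $B(x,r)$, $r\le1$, then
$$\|(\nabla v,\pi)\|_{L^\infty(B(x,r/2))}\lesssim r^{-3/2}\|(\nabla v,\pi)\|_{L^2(B(x,r))}.$$

Let $d(x)=\operatorname{dist}(x,S)$ and $\alpha=3/4$. Fix a linear extension operator $\mathcal E$ from $S$ to $\mathbb R^3$, with values supported in $\{d\le1/2\}$, such that

$$\mathcal E:H^{j+1/2}\to H^{j+1}\ (j\ge0),\qquad \mathcal E:W^{1,\infty}\to W^{1,\infty},\qquad|\nabla\mathcal Ea|\lesssim d^{\alpha-1}\|a\|_{C^\alpha}.$$

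Mollification at scale $d$ in local charts gives such an operator. After averaging over $SO(3)$, it also commutes with rotations.

Let $X=\omega+Y$ parametrize $\Gamma$, with $Y$ small in $W^{1,\infty}$. Set

$$\psi=x\,\mathcal E(Y\cdot\omega)+\mathcal E(Y_{\tan}),\qquad F=I+\nabla\psi,\qquad (U,P)=(u,p)\circ(\mathrm{id}+\psi).$$

The weak form of the Stokes system in (1) becomes

$$\int T:\nabla\varphi=\mathfrak f_Y(\varphi):=\int_S\big(g\kappa(X\cdot e)N\cdot\varphi-\sigma\mathcal T:\nabla_S\varphi\big),\qquad \operatorname{cof}F:\nabla U=0.\tag{4}$$

Here

$$T=\big(2\mu\operatorname{sym}(\nabla UF^{-1})-PI\big)\operatorname{cof}F,\qquad N=(\operatorname{cof}F)\omega,\qquad \mathcal T=\sqrt{\det\mathsf g}\;dX\,\mathsf g^{-1},$$

where $\mathsf g=dX^{\mathsf T}dX$ acts on $TS$, and $\mathcal T\omega=0$. These formulas give

$$T:\mathsf AF=0,\qquad\mathcal T:\mathsf AF=0\qquad\text{for every skew matrix }\mathsf A.\tag{5}$$

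We allow complex $Y$ in (4). All algebraic identities remain valid.

Put $V=U-u_0$, $Z=(\nabla V,P-p_0)$ and $Z_0=(\nabla u_0,p_0)$. Then (4) reads

$$Z=\mathcal S\big(\mathcal C(\nabla\psi)(Z_0+Z)\big)+\mathcal S(\mathfrak f_Y-\mathfrak f_0),$$

where $\mathcal C$ is, in each phase, a convergent power series with $\mathcal C(0)=0$.

Suppose that $\mathcal S$ and multiplication by $\mu$ are bounded on a Banach space $\mathcal M\subset L^2$. Suppose also that a Banach algebra $\mathcal A\subset L^\infty$ acts boundedly on $\mathcal M$ by multiplication. If $\|\nabla\psi\|_{\mathcal A}$ is small, a Neumann series gives a solution, holomorphic in $\nabla\psi$ and $\mathfrak f_Y$, with

$$\|Z\|_{\mathcal M}\lesssim\|\mathcal C(\nabla\psi)Z_0\|_{\mathcal M}+\|\mathcal S(\mathfrak f_Y-\mathfrak f_0)\|_{\mathcal M}.\tag{6}$$

We will also use the following consequence of holomorphy. If $\mathcal F$ is holomorphic on $\{\|Y\|_a<\rho\}$ and $\|\mathcal F(Y)\|\le C\|Y\|_b$ there, then

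$$\|\mathcal F(Y)-\mathcal F'(0)Y\|\le 2C\rho^{-1}\|Y\|_a\|Y\|_b.\tag{7}$$

This is the Schwarz lemma applied to $\zeta\mapsto\mathcal F(\zeta Y)/\zeta-\mathcal F'(0)Y$.

## 3. The linearized operator

Until Section 7 we take $Y=f\omega$ with $f=R-1$. Then $N=R^2\omega-\frac12\nabla R^2$, and the kinematic condition is

$$\partial_th=J(h)-(\dot c-c_0)\cdot N,\qquad J(h):=(U-c_0)\cdot N=(V-g\nabla z)\cdot N.\tag{8}$$

Let $\mathcal L=\Pi J'(0)$, and define

$$
\begin{aligned}
A_l&=2(l^2-1)\lambda+2l^2+1,\qquad B_l=(2l^2+4l+3)\lambda+2l(l+2),\\
C_l&=3(4l^2+6l-1)\lambda^2+6(5l^2-6l-5)\lambda+18(l^2+l+1).
\end{aligned}
$$

**Proposition 4.** For $l\ge2$,

$$(\mathcal Lh)_l=g\big(G_l^+(zh_{l+1})_l-G_l^-(zh_{l-1})_l\big)-\sigma\Lambda_lh_l,$$

where

$$G_l^+=l\Big(1+\frac{C_l}{A_lB_l}\Big),\qquad G_l^-=(l+1)\Big(1-\frac{A_2}{A_l}\Big),\qquad \Lambda_l=(1+\lambda)(2l+1)\frac{l^2-1}{A_l}\,\frac{l(l+2)}{B_l}.$$

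*Proof.* **The adjoint flow.** For a function $\phi$ on $S$, let $(w,q)$ solve (3) with $K=0$, $k=0$ and $\mathfrak f=\phi\omega$.

Take $\phi$ of degree $l\ge1$ and put $L=l(l+1)$. Lamb's solutions have the form

$$w=a(r)\phi\,\omega+b(r)\nabla\phi,\qquad Lb=ra'+2a.$$

Here $a\in\operatorname{span}\{r^{l-1},r^{l+1}\}$ inside and $a\in\operatorname{span}\{r^{-l},r^{-l-2}\}$ outside. Continuity of $w$ means continuity of $a$ and $a'$. From now on $a,a',b$ denote values at $r=1$. The pressure and the tangential traction $\tau$ on $S$ are

$$
\begin{aligned}
q^{\rm in}&=\lambda\tfrac{2l+3}{l}\big(a'-(l-1)a\big)\phi,&\tau^{\rm in}&=\tfrac\lambda L\big((2l+1)a'+(l-1)a\big)\nabla\phi,\\
q^{\rm out}&=\tfrac{2l-1}{l+1}\big(a'+(l+2)a\big)\phi,&\tau^{\rm out}&=-\tfrac1L\big((2l+1)a'+(l+2)a\big)\nabla\phi .
\end{aligned}
$$

The jump conditions are $[\![\tau]\!]=0$ and $2(\lambda-1)a'\phi-[\![q]\!]=\phi$. Their solution is

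$$
\begin{aligned}
a&=\frac{L(2l+1)(1+\lambda)}{A_lB_l},& a'&=-\frac{L((l-1)\lambda+l+2)}{A_lB_l},\\
b&=\frac{3((l+1)\lambda+l)}{A_lB_l},&\tau&=-\frac{3\lambda(2l+1)}{A_lB_l}\nabla\phi .
\end{aligned}\tag{9}
$$

**The shape derivative.** Let $f$ be smooth. By (6) with $\mathcal A=\mathcal M=H^j(\mathbb R^3\setminus S)$ and $j$ large, we may differentiate the equations classically in the direction $f$. The Eulerian derivative $(u',\Sigma')$ is a homogeneous Stokes flow on each side of $S$.

Put $\hat\Sigma=\Sigma-(g\kappa\,x\cdot e-2\sigma)1_\Omega I$. Then $\operatorname{div}\hat\Sigma=-g\kappa1_\Omega e$ off $\Gamma$, and $[\![\hat\Sigma]\!]n=-\sigma(H-2)n$. From (2),

$$[\![\partial_ru_0]\!]=3g(\lambda-1)\nabla z,\qquad[\![\hat\Sigma_0]\!]=6g(\lambda-1)z\,(I-\omega\otimes\omega).$$

Differentiate the jump conditions, using $n'=-\nabla f$, $H'=-(\Delta+2)f$ and

$$[\![\partial_r\hat\Sigma_0]\!]\omega=-g\kappa e-\operatorname{div}_S[\![\hat\Sigma_0]\!].$$

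This gives

$$[\![u']\!]=-3g(\lambda-1)f\nabla z,\qquad[\![\Sigma']\!]\omega=g\kappa fe+\operatorname{div}_S(f[\![\hat\Sigma_0]\!])+\sigma(\Delta f+2f)\omega .$$

Green's reciprocity formula states that

$$\int_S(\phi\,u'\cdot\omega+\tau\cdot[\![u']\!])=\int_Sw\cdot[\![\Sigma']\!]\omega.$$

Insert (9), $\operatorname{div}_Sw=-a'\phi$ and $\Lambda_l=(l-1)(l+2)a$. We obtain

$$\int_S\phi\,u'\cdot\omega=-\sigma\Lambda_l\int_Sf\phi+\frac g{A_lB_l}\int_Sf\,\big(L\mathsf p\,z\phi+\mathsf q\,\nabla z\cdot\nabla\phi\big),$$

where

$$\mathsf p=(12l+15)\lambda^2+(30l-3)\lambda+18(l+1),\qquad\mathsf q=9\big((l+2)\lambda^2+(7l+3)\lambda+2l\big).$$

Since $\omega\cdot\partial_ru_0=-2gz$ on $S$, we have $J'(0)f=u'\cdot\omega+g\operatorname{div}(f\nabla z)$.

Write $z\phi=\phi^++\phi^-$, where $\phi^\pm$ has degree $l\pm1$. Computing $\Delta(z\phi)$ gives

$$\nabla z\cdot\nabla\phi=-l\phi^++(l+1)\phi^-.\tag{10}$$

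Finally, $(l+1)\mathsf p-\mathsf q=C_l$ and $l\mathsf p+\mathsf q=A_2B_l$. Hence

$$\int_S\phi\,J'(0)f=\int_Sf\,\big(gG_l^+\phi^+-gG_l^-\phi^--\sigma\Lambda_l\phi\big).\qquad\square$$

We have

$$\frac{A_l}{l^2-1}=2(1+\lambda)+\frac3{l^2-1},\qquad\frac{B_l}{l(l+2)}=2(1+\lambda)+\frac{3\lambda}{l(l+2)}.$$

So $\Lambda_l$ is increasing for $l\ge2$, with $\Lambda_2=\gamma$ and $\Lambda_l=\beta l+O(1)$, where $\beta=1/(2+2\lambda)$.

The decisive fact is that $G_l^+>0$ and $G_{l+1}^->0$ for all $l\ge2$ and all $\lambda$. We can therefore define positive weights by

$$W_2=1,\qquad W_{l+1}G_{l+1}^-=W_lG_l^+ .$$

Since $W_{l+1}/W_l=\frac l{l+2}(1+O(l^{-2}))$, we have $W_l\asymp l^{-2}$. Thus, on the range of $\Pi$,

$$|h|_k^2:=\sum_{l\ge2}W_l\,l^{2k+2}\|h_l\|_0^2\asymp\|h\|_k^2 .$$

Denote the corresponding inner product by $\langle\cdot,\cdot\rangle_k$.

**Lemma 5.** For $h=\Pi h$ and $k=0,1,2,3$,

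$$\operatorname{Re}\langle\mathcal Lh,h\rangle_{-1}=-\sigma\langle\Lambda h,h\rangle_{-1},\tag{11}$$

$$\operatorname{Re}\langle\mathcal Lh,h\rangle_k\le-\sigma\langle\Lambda h,h\rangle_k+(k+1)|h|_k^2+C|h|_k|h|_{k-1}.\tag{12}$$

*Proof.* By the definition of $W_l$, the contribution of gravity is

$$-g\sum_{l\ge2}W_lG_l^+\big((l+1)^{2k+2}-l^{2k+2}\big)\operatorname{Re}\int_Szh_l\overline{h_{l+1}} .$$

This vanishes for $k=-1$. For $k\ge0$ put $y=\sum W_l^{1/2}l^{k+1}h_l$. The expression becomes

$$-g\sum_l\big(2k+2+O(l^{-1})\big)\operatorname{Re}\int_Szy_l\overline{y_{l+1}}=-g(k+1)\int_Sz|y|^2+O(|h|_k|h|_{k-1}).$$

Now use $g|z|\le1$. $\square$

## 4. Nonlinear estimates uniform in the Bond number

Define

$$[a]_j=\|a\|_{1/2}+\sigma^j\|a\|_{j+1/2},\qquad\nu(h)=\sigma^{-3/2}[h]_2,\qquad D(h)=\sigma^{1/2}\|h\|_{-1/2}+\sigma^{9/2}\|h\|_{7/2}.$$

Interpolation and Agmon's inequality give

$$
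\begin{gathered}
{[a]_j}+\sigma[\nabla a]_j\lesssim[a]_{j+1},\qquad\|a\|_\infty+\|a\|_1\lesssim\sigma^{-1/2}[a]_1,\\
\sigma^{-1}\|h\|_\infty+\|\nabla h\|_\infty\lesssim\nu(h)\lesssim\sigma^{-3}E(h),\qquad[h]_3\lesssim\sigma^{-3/2}D(h).
\end{gathered}\tag{13}
$$

Throughout this section, $\nu(h)$ is below a small constant. We use Moser's product and composition estimates. In particular, $[ab]_j\lesssim\|a\|_\infty[b]_j+\|b\|_\infty[a]_j$ and $[f]_j\lesssim[h]_j$.

**Lemma 6.** For $j=1,2$, the map $h\mapsto V|_S$ is holomorphic from $H^{j+3/2}$ to $H^{j+1/2}$, and

$$\|Z\|_{L^2}+[V]_j\lesssim[h]_{j+1}.$$

*Proof.* Let $\|a\|_{\mathcal M_j}=\|a\|_{L^2}+\sigma^j\|a\|_{H^j(\mathbb R^3\setminus S)}$. Extend from each side of $S$, rescale by $\sigma$, and use $H^2\cdot H^j\subset H^j$. This gives

$$\|ab\|_{\mathcal M_j}\lesssim\sigma^{-3/2}\|a\|_{\mathcal M_2}\|b\|_{\mathcal M_j}.$$

So by (E1), estimate (6) holds uniformly in $\sigma$ with $\mathcal M=\mathcal M_j$ and $\|\cdot\|_{\mathcal A}=\sigma^{-3/2}\|\cdot\|_{\mathcal M_2}$.

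We have $\|\nabla\psi\|_{\mathcal A}\lesssim\nu(h)$. Since $Z_0$ is piecewise smooth, $\|\mathcal C(\nabla\psi)Z_0\|_{\mathcal M_j}\lesssim[h]_j$. Finally,

$$\mathfrak f_Y-\mathfrak f_0=g\kappa z(3h\omega-\nabla h)+\sigma\operatorname{div}_S(\mathcal T-\mathcal T_0),$$

and $\mathcal T-\mathcal T_0$ is an analytic function of $(f,\nabla f)$ vanishing at zero. Hence

$$\|\mathcal S(\mathfrak f_Y-\mathfrak f_0)\|_{\mathcal M_j}\lesssim[h]_j+\sigma[\nabla f]_j\lesssim[h]_{j+1}.$$

The trace theorem finishes the proof. $\square$

**Modulation.** Both $J$ and $N$ have mean zero, by the divergence theorem. Define $v=v(h)\in\mathbb C^3$ by

$$\int_S(J-v\cdot N)\,\omega=0.$$

This is uniquely solvable because $N$ is uniformly close to $\omega$. Since $J=V\cdot N+\frac g2\nabla z\cdot\nabla R^2$, an integration by parts gives

$$|v|\lesssim\|V\|_0+\|h\|_0\lesssim[h]_2.\tag{14}$$

Under the constraint $h=\Pi h$, equation (8) is equivalent to $\dot c=c_0+v(h)$ together with

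$$\partial_th=\mathcal Lh+\mathcal N(h),\qquad\mathcal N(h)=\Pi\big(J(h)-J'(0)h-v\cdot(N-\omega)\big).\tag{15}$$

**Proposition 7.** We have $[\mathcal N(h)]_2\lesssim\nu(h)[h]_3$ and $\|\mathcal N(h)\|_{-1}\lesssim[h]_2^2$. Consequently,

$$\sigma^{7/2}\|\mathcal N(h)\|_{5/2}\lesssim\sigma^{-3}E(h)D(h),\qquad\|\mathcal N(h)\|_{-1}\lesssim\sigma^{-3}D(h)^2.\tag{16}$$

*Proof of the first estimate.* Write $J-v\cdot N=g\nabla z\cdot\nabla h+\mathcal F(h)$, where

$$\mathcal F(h)=R^2(V-v)\cdot\omega-\mathsf b\cdot\nabla h,\qquad\mathsf b=R^{-1}(V-v)+g(1-R^{-1})\nabla z .$$

By (13), (14) and Lemma 6 with $j=1$,

$$\|V-v\|_\infty+\|\mathsf b\|_\infty\lesssim\sigma^{-1/2}[h]_2=\sigma\nu(h).$$

The case $j=2$ gives $[V-v]_2+[\mathsf b]_2\lesssim[h]_3$. Therefore

$$[\mathcal F(h)]_2\lesssim[h]_3+\sigma\nu(h)[\nabla h]_2\lesssim[h]_3.$$

Since $\mathcal N(h)=\Pi(\mathcal F(h)-\mathcal F'(0)h)$, the estimate follows from (7). $\square$

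The second estimate is proved by duality. For $\phi\in H^1$, the gradient of the adjoint flow need not be bounded. The next lemma shows that its unbounded part is skew.

**Lemma 8.** Let $\phi=\Pi\phi$ be a finite sum of harmonics with $\|\phi\|_1\le1$, and let $(w,q)$ be its adjoint flow. On $2\mathbb B$ we can write $\nabla w=\mathsf A+\mathsf B$, where $\mathsf A$ is skew and

$$\|\mathsf A\|_{W^{1,3}(2\mathbb B)}+\|\mathsf B\|_{L^\infty(2\mathbb B)}+\|\nabla q\|_{L^3(2\mathbb B\setminus S)}+\|(\mathsf A,w)|_S\|_1+\|\phi+[\![q]\!]\|_2\lesssim1 .$$

*Proof.* By (E1), $\nabla w$ and $q$ are bounded in $H^{3/2}\subset W^{1,3}$ on each side of $S$. Their traces are therefore bounded in $H^1(S)$.

For a mode of degree $l$, the components of $\mathbb Dw$ on $S$ are

$$a'\phi,\qquad\tau/(2\mu),\qquad a\phi\,I_{\tan}+b\nabla^2\phi .$$

By (9), each is of order $-1$ in $\phi$. So both traces of $\mathbb Dw$ are bounded in $H^2(S)$. The same holds for $\phi+[\![q]\!]=[\![2\mu\,\omega\cdot(\mathbb Dw)\omega]\!]$.

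On each side, subtract from $\mathbb Dw$ the harmonic extension of its trace, chosen to decay outside. That extension is bounded in $L^\infty$ and locally in $W^{1,3}$. The difference $y$ is biharmonic and has zero trace. For $x\in2\mathbb B\setminus S$, the interior estimate and Hardy's inequality give

$$|y(x)|^3\lesssim d(x)^{-3}\int_{B(x,d(x)/2)}|y|^3\lesssim\int_{3\mathbb B}|y/d|^3\lesssim1 .$$

Thus $\mathbb Dw$ is bounded on $2\mathbb B$.

Since $w$ is continuous and divergence free, $[\![\nabla w]\!]=(2[\![\mathbb Dw]\!]\omega)\otimes\omega$. This is bounded in $H^2(S)$. Let $\mathsf K$ be the harmonic extension to $\mathbb B$ of its skew part, and set

$$\mathsf A=\operatorname{skew}\nabla w-1_{\mathbb B}\mathsf K,\qquad\mathsf B=\mathbb Dw+1_{\mathbb B}\mathsf K .$$

Then $\mathsf A$ has no jump across $S$, and all the bounds follow. $\square$

*Proof of the second estimate in Proposition 7.* Take $\phi$ as in Lemma 8, and test (4) with $\tilde w=w+\mathsf A\psi$. This gives

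$$\int_S\phi J=\int_S\phi J+\int q\operatorname{cof}F:\nabla U-\int T:\nabla\tilde w+\mathfrak f_Y(\tilde w).\tag{17}$$

Regard the right side as a function of independent variables $(f,V,P-p_0)$, and expand it at zero. The constant term vanishes. The terms linear in $(V,P-p_0)$ cancel, by the equations for $(w,q)$.

We show that the remainder after the linear terms is $O(M^2)$, where $M=[h]_2$. A superscript $\sharp$ denotes such a remainder. With $\eta=\mathcal Ef$ we have $\psi=\eta x$, and Lemma 6 gives

$$\|\eta\|_{H^1}+\|Z\|_{L^2}+\|V\|_{L^6}+\|V\|_{1/2}+\|f\|_{L^4(S)}\lesssim M.$$

**The first two terms.** Let $\Xi=(\operatorname{cof}F)^{\mathsf T}(U-c_0)$. Then $\operatorname{div}\Xi=\operatorname{cof}F:\nabla U$ by Piola's identity, and $\Xi\cdot\omega=J$ on $S$. The field

$$\Xi^\sharp=(\operatorname{cof}F-I)^{\mathsf T}V+(\operatorname{cof}\nabla\psi)^{\mathsf T}(u_0-c_0)$$

is compactly supported in $2\mathbb B$. So the remainder of the first two terms equals

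$$\int_S(\phi+[\![q]\!])\,\Xi^\sharp\cdot\omega-\int_{2\mathbb B\setminus S}\Xi^\sharp\cdot\nabla q .$$

In $\nabla\psi=x\otimes\nabla\eta+\eta I$, the first matrix has rank one. Hence $|\operatorname{cof}\nabla\psi|\lesssim|\eta|(|\eta|+|\nabla\eta|)$, and $\|\Xi^\sharp\|_{L^{3/2}}\lesssim M^2$. This bounds the volume integral.

On $S$,

$$\Xi^\sharp\cdot\omega=V\cdot(N-\omega)+\tfrac g2\nabla z\cdot\nabla f^2,\qquad\|N-\omega\|_{-1/2}\lesssim M.$$

The function $\phi+[\![q]\!]\in H^2$ is a bounded multiplier on $H^{1/2}$, which controls the first summand. For the second, integrate by parts. The surface integral is thus $O(M^2)$.

**The viscous term.** On $2\mathbb B$,

$$\nabla\tilde w=\mathsf AF+\mathsf B+(\nabla\mathsf A)\psi,\qquad((\nabla\mathsf A)\psi)_{ij}=\partial_j\mathsf A_{ik}\,\psi_k .$$

The term $\mathsf AF$ drops out by (5). Outside the support of $\psi$ there is no remainder. What is left is

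$$\int T^\sharp:\mathsf B+(T-T_0):(\nabla\mathsf A)\psi .$$

Here $|T^\sharp|\lesssim|\nabla\psi|(|\nabla\psi|+|Z|)$ and $|T-T_0|\lesssim|\nabla\psi|+|Z|$. Also

$$\|(\nabla\mathsf A)\psi\|_{L^2}\lesssim\|\nabla\mathsf A\|_{L^3}\|\psi\|_{L^6}\lesssim M.$$

So this remainder is $O(M^2)$.

**The capillary term.** By (5) again, the remainder has size

$$\sigma\Big|\int_S\mathcal T^\sharp:\mathsf B+(\mathcal T-\mathcal T_0):(\nabla_S\mathsf A)f\omega\Big|\lesssim\sigma\|f\|_1(\|f\|_1+\|f\|_\infty)\lesssim M^2,$$

where the last step is (13).

**The gravity term.** On $S$ we have $(X\cdot e)N=z(R^3\omega-\frac13\nabla R^3)$ and $\tilde w=w+f\mathsf A\omega$. Since $\omega\cdot\mathsf A\omega=0$, the remainder is

$$g\kappa\int_Sz\big(w\cdot(\rho_1\omega-\tfrac13\nabla\rho_1)-\mathsf A\omega\cdot\nabla\rho_2\big),$$

with $\rho_1=3f^2+f^3$ and $\rho_2=\frac12f^2+\frac23f^3+\frac14f^4$. As $\|\rho_i\|_0\lesssim M^2$, an integration by parts bounds it by $CM^2$.

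**Conclusion.** We have shown that $\int_S\phi J$ is a linear functional of $f$ plus $O(M^2)$. Replacing $f$ by $\zeta f$ and letting $\zeta\to0$ identifies that functional as $\int_S\phi\,\mathcal Lf$. Thus $\|\Pi J-\mathcal Lf\|_{-1}\lesssim M^2$. It remains to note that

$$\|\mathcal L(f-h)\|_{-1}\lesssim\|f-h\|_0\lesssim M^2,\qquad|v|\,\|N-\omega\|_{-1}\lesssim M^2.\qquad\square$$

## 5. Proof of Theorem 1

Let $\chi(t)=e^{\gamma\sigma t/2}$. For functions of $t\ge0$ with values in the range of $\Pi$, set

$$\|h\|_{\mathbb E}=\|\chi E(h)\|_{L^\infty_t}+\|\chi D(h)\|_{L^2_t},\qquad\|\Theta\|_{\mathbb F}=\|\chi\Theta\|_{L^1_tH^{-1}}+\sigma^{7/2}\|\chi\Theta\|_{L^2_tH^{5/2}}.$$

**The linear estimate.** The operator $\mathcal L:H^{7/2}\to H^{5/2}$ is bounded, and (12) with $k=3$ is a Gårding inequality. By Lions' theorem, $\partial_th=\mathcal Lh+\Theta$ has a unique solution in $C_tH^3\cap L^2_{\rm loc}H^{7/2}$. We claim that

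$$\|h\|_{\mathbb E}\lesssim E(h^{\rm in})+\|\Theta\|_{\mathbb F}.\tag{18}$$

The function $\tilde h=\chi h$ solves the same equation with $\Lambda$ replaced by $\Lambda-\gamma/2\ge\Lambda/2$. So (11) gives

$$\|\tilde h\|_{L^\infty H^{-1}}+\sigma^{1/2}\|\tilde h\|_{L^2H^{-1/2}}\lesssim\|h^{\rm in}\|_{-1}+\|\chi\Theta\|_{L^1H^{-1}}.$$

By (12) and Young's inequality,

$$\tfrac d{dt}\sigma^8|\tilde h|_3^2+c\,\sigma^9\|\tilde h\|_{7/2}^2\le C\sigma^8\|\tilde h\|_3^2+C\sigma^7\|\chi\Theta\|_{5/2}^2 .$$

For every $\theta>0$, we have $\sigma^8l^6\le\theta\sigma^9l^7+C_\theta\,\sigma l^{-1}$. The first term on the right is therefore controlled by the two dissipation terms. This proves (18).

**Existence.** Let $\rho$ be at most a small multiple of $\sigma^3$. By (16), on the complex ball of radius $2\rho$ in $\mathbb E$,

$$\|\mathcal N(h)\|_{\mathbb F}\lesssim\sigma^{-3}\|h\|_{\mathbb E}^2 .$$

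By Cauchy's formula, $\mathcal N$ has Lipschitz constant $O(\sigma^{-3}\rho)$ on the ball of radius $\rho$. Take $\rho=C\varepsilon$. For small $\varepsilon_0$, the contraction principle gives a real solution of (15) with

$$\|h\|_{\mathbb E}\lesssim\varepsilon,\qquad\|h-e^{t\mathcal L}h^{\rm in}\|_{\mathbb E}\lesssim\sigma^{-3}\varepsilon^2.\tag{19}$$

By Lemma 6, $\partial_th$ is continuous, so the kinematic condition holds pointwise. By (14), $\dot c-c_0$ is integrable in time.

**Uniqueness.** Suppose another solution in the stated class agrees with $h$ up to time $t_0$. On a short interval after $t_0$, both have $\mathbb E$-norm $O(\varepsilon)$. The contraction estimate shows that they agree there too.

**The full rate.** By (16) and (19),

$$\int_0^\infty e^{\gamma\sigma t}\|\mathcal N(h)\|_{-1}\,dt\lesssim\sigma^{-3}\varepsilon^2\lesssim\varepsilon.$$

Then (11) and $\Lambda\ge\gamma$ give $\|h(t)\|_{-1}\lesssim\varepsilon e^{-\gamma\sigma t}$.

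For $y=\sigma^8|h|_3^2$, estimates (12) and (16) give

$$y'+c\,\sigma^9\|h\|_{7/2}^2\le Cy+C\varepsilon_0D(h)^2.$$

Use $y\le\theta\sigma^9\|h\|_{7/2}^2+C_\theta\|h\|_{-1}^2$ and $D(h)^2\lesssim\sigma^9\|h\|_{7/2}^2+\|h\|_{-1}^2$. We obtain $y'+3\gamma y\lesssim\|h\|_{-1}^2$. Since $\sigma\le1$, this yields $y\lesssim\varepsilon^2e^{-2\gamma\sigma t}$. The pointwise bounds follow from (13). $\square$

## 6. Proof of Theorem 2

Let $g=1$ and $h^{\rm lin}=e^{t\mathcal L}h^*$, with $h^*$ to be chosen. By (11), $|h^{\rm lin}|_{-1}$ is nonincreasing. By (12),

$$\tfrac d{dt}|h^{\rm lin}|_k\le(k+1)|h^{\rm lin}|_k+C|h^{\rm lin}|_{k-1}.$$

Induction on $k$ gives

$$\|h^{\rm lin}(t)\|_k\lesssim e^{(k+1)t}\|h^*\|_k,\qquad k=0,1,2,3.\tag{20}$$

Write $\mathcal Lh=\operatorname{div}(h\nabla z)+\mathcal Kh-\sigma\Lambda h$. Both $G_l^+-l$ and $G_l^--(l+1)$ are $O(l^{-1})$. So by (10), $\mathcal K$ maps $H^{1/2}$ to $H^{3/2}\subset C^0$. Interpolating in (20),

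$$\|\mathcal Kh^{\rm lin}\|_\infty\lesssim e^{3t/2}\|h^*\|_1,\qquad\|\Lambda h^{\rm lin}\|_\infty\lesssim\|h^{\rm lin}\|_1^{1/2}\|h^{\rm lin}\|_3^{1/2}\lesssim e^{3t}\|h^*\|_3 .$$

At the rear pole, $\operatorname{div}(h\nabla z)=2h$. Integrating the equation at that point gives

$$e^{-2t}h^{\rm lin}(t,-e)\ge h^*(-e)-C\|h^*\|_1-C\sigma e^t\|h^*\|_3 .$$

With $P_l$ the Legendre polynomials, take

$$h^*=\theta_m^{-1}\sum_{l=2}^m\frac{P_l(-z)}{l},\qquad\theta_m=\sum_{l=2}^m\frac1l .$$

Then $h^*(-e)=1$ and $\|h^*\|_1^2\lesssim\theta_m^{-1}$. Fix $m$ so that $C\|h^*\|_1\le\frac14$. Then fix $c_1$ so that $Cc_1\|h^*\|_3\le\frac14$. For $\sigma\le c_1$ we get

$$h^{\rm lin}(t_\sigma,-e)\ge\tfrac12c_1^2\sigma^{-2}.$$

Let $h$ be the nonlinear solution with initial value $\delta\sigma^3h^*$. By (13) and (19),

$$\|h-\delta\sigma^3h^{\rm lin}\|_\infty\lesssim\delta^2\sigma,\qquad\|h\|_0\lesssim\sigma^{-1}E(h)\lesssim\delta\sigma^2 .$$

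For small $\delta_*$, it follows that $\|h(t_\sigma)\|_\infty\gtrsim\delta\sigma$. Functions of mean zero on $S$ satisfy the Gagliardo–Nirenberg inequality $\|h\|_\infty^2\lesssim\|h\|_0\|\nabla h\|_\infty$. Hence $\|\nabla h(t_\sigma)\|_\infty\gtrsim\delta$.

Finally, a convex body lying between concentric balls of radii $1\pm\eta$ has $n\cdot\omega\ge(1-\eta)/(1+\eta)$. Convexity would therefore force $\|\nabla h\|_\infty^2\lesssim\|h\|_\infty\lesssim\delta\sigma$. This is false at $t_\sigma$ when $\sigma/\delta$ is small. $\square$

## 7. Proof of Theorem 3

We construct the solution for a short time and then apply Theorem 1. The time-weighted norm is a variant of the norm $Z$ of [9]. The logarithmic drift of corners is a difficulty known from the Muskat problem [11]. We avoid it by a choice of tangential velocity, in the spirit of DeTurck's trick.

### Step 1. Hölder estimates for the velocity

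Recall that $\alpha=3/4$. Let $\mathcal M$ be the Morrey space with norm

$$\|a\|_{\mathcal M}=\|a\|_{L^2}+\sup_{x,\ r\le1}r^{-\alpha-1/2}\|a\|_{L^2(B(x,r))}.$$

Bounded functions act on $\mathcal M$ by multiplication. Morrey's lemma gives $\|V\|_{C^\alpha}\lesssim\|\nabla V\|_{\mathcal M}$.

The operator $\mathcal S$ is bounded on $\mathcal M$. To see this, fix $B(x,r)$ with $r\le1/4$, take data of norm one, and split the data into dyadic annuli about $x$. Their contributions to the $L^2(B(x,r))$ norm of the solution are as follows.

* The part in $B(x,2r)$ contributes $O(r^{\alpha+1/2})$, by (E1).
* The annulus of radius $2^ir\le1$ contributes $O(2^{-3i/2}(2^ir)^{\alpha+1/2})$, by (E1) and (E2). This is summable in $i$ because $\alpha<1$.
* The remaining part contributes $O(r^{3/2})$.

Next we claim that

$$\|\mathcal S\mathfrak f\|_{\mathcal M}\lesssim\|a\|_\infty+\|\mathsf T\|_{C^\alpha}\qquad\text{for }\ \mathfrak f(\varphi)=\int_S(a\cdot\varphi+\mathsf T:\nabla_S\varphi).\tag{21}$$

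By the divergence theorem, the $\mathsf T$ term equals $\int K:\nabla\varphi$, where

$$K_{kj}=1_{\mathbb B}\,\partial_i\,\mathcal E(\omega_i\mathsf T_{kj}-\omega_j\mathsf T_{ki}).$$

We have $|K|\lesssim d^{\alpha-1}\|\mathsf T\|_{C^\alpha}$, and $1_{\mathbb B}d^{\alpha-1}\in\mathcal M$ because $\alpha>1/2$. The mean-zero part of $a$ has the same form, with $\mathsf T=-\nabla\Delta^{-1}a\in C^\alpha$. A constant $a$ produces a piecewise smooth flow. This proves (21).

For $0\le s\le1$ and a rotation-invariant space $\mathcal B$, put

$$\|a\|_{\mathcal B,s}=\sum_{j\le2}s^j\|\mathsf R^ja\|_{\mathcal B},$$

where $\mathsf R^j$ ranges over products of $j$ Lie derivatives along the three rotation fields. The operators $\mathcal S$ and $\mathcal E$ commute with rotations. By Leibniz' rule, all the preceding bounds hold in these norms, uniformly in $s$.

Write $U|_S=\mathcal U(Y)=\sigma\mathcal U_1(Y)+g\,\mathcal U_2(Y)$, where $\mathcal U_1$ and $\mathcal U_2$ do not depend on $g$ or $\sigma$. Apply (6) and (21), with the algebra norm $\|\cdot\|_{L^\infty,s}$. For small $\|Y\|_{W^{1,\infty},s}$, both maps are holomorphic and

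$$\|\mathcal U_1(Y)\|_{C^\alpha,s}\lesssim\|Y\|_{C^{1+\alpha},s},\qquad\|\mathcal U_2(Y)\|_{C^\alpha,s}\lesssim1 .$$

Let $\Delta_i$ be the spectral Littlewood–Paley projections on $S$. We use the usual characterization of Hölder spaces by these projections. We also use the following multiplier bound [9, Lemma 6.1]. If $m$ is supported in $[-2^i,2^i]$ and $|m^{(k)}|\le2^{-ik}$ for $k\le6$, then the multiplier $m(l)$ is bounded on $L^\infty(S)$, uniformly in $i$.

Let $\mathcal D$ be the multiplier $l$. The map $\mathcal U_1$ vanishes on reparametrizations of the sphere, so $\mathcal U_1'(0)$ annihilates tangential fields. By Section 3, $\mathcal U_1'(0)Y$ is the trace of the flow $w$ with $\phi=(\Delta+2)(Y\cdot\omega)$. By (9), it equals $-\beta\omega\,\mathcal D(Y\cdot\omega)$ plus an operator of order zero applied to $Y$.

Define $\mathcal Q(Y)=\sigma^{-1}\mathcal U(Y)+\beta\omega\,\mathcal D(Y\cdot\omega)$. Then (7) gives

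$$\|\mathcal Q(Y)\|_{C^\alpha,s}\lesssim\|Y\|_{W^{1,\infty},s}\|Y\|_{C^{1+\alpha},s}+\sigma^{-1}.\tag{22}$$

### Step 2. Linear parabolic estimates

Use the time $s=\sigma t\in(0,s_*]$, where $s_*=\theta\sigma^2$ and $\theta\le1$ is fixed below. For functions continuous on $(0,s_*]\times S$, define

$$\|Y\|_{\mathbb X}=\sup_s\big(\|Y(s)\|_{W^{1,\infty},s}+s^\alpha\|Y(s)\|_{C^{1+\alpha},s}\big),\qquad\|\Theta\|_{\mathbb Y}=\sup_ss^\alpha\|\Theta(s)\|_{C^\alpha,s}.$$

With $x=2^is$, we have

$$\|\Theta\|_{\mathbb Y}\asymp\sup_{s,i}x^\alpha(1+x)^2\|\Delta_i\Theta\|_\infty,\qquad\|Y\|_{\mathbb X}\asymp\sup_s\|Y\|_{W^{1,\infty}}+\sup_{s,i}2^ix^\alpha(1+x)^2\|\Delta_iY\|_\infty .$$

Put $\mathcal D_s=\mathcal D(1-e^{-s\mathcal D})$. We claim that the solution of either $\partial_sy+\beta\mathcal Dy=\Theta$ or $\partial_sy+\mathcal D_sy=\Theta$ satisfies

$$\|y\|_{\mathbb X}\lesssim\|y(0)\|_{W^{1,\infty}}+\|\Theta\|_{\mathbb Y}.\tag{23}$$

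The Poisson semigroup $e^{-s\mathcal D}$ is a contraction on $L^\infty$ and commutes with rotations. It is therefore bounded on $W^{1,\infty}$. The multiplier bound gives

$$\|\Delta_ie^{-s\mathcal D}a\|_\infty\lesssim(1+x)^{-4}\|\Delta_ia\|_\infty .$$

The propagator of the second equation from time $r$ to time $s$ is

$$e^{-(s-r)\mathcal D}\exp\big(e^{-r\mathcal D}-e^{-s\mathcal D}\big).$$

Its second factor has norm at most $e^2$ on $L^\infty$ and commutes with rotations. So both propagators obey the same bounds. This proves (23) when $\Theta=0$.

The Duhamel term $y^\Theta$ satisfies

$$2^i\|\Delta_iy^\Theta(s)\|_\infty\lesssim\|\Theta\|_{\mathbb Y}\int_0^x\frac{d\rho}{(1+x-\rho)^4\rho^\alpha(1+\rho)^2}\lesssim\frac{x^{1-\alpha}}{(1+x)^3}\|\Theta\|_{\mathbb Y}.$$

The sum over $i$ gives the Lipschitz bound, and the supremum over $i$ gives the weighted bound. This proves (23).

The reason for introducing $\mathcal D_s$ is the bound $\|\Delta_i\mathcal D_sy\|_\infty\lesssim\min(1,x)\,2^i\|\Delta_iy\|_\infty$. Since $\sum_i\min(1,x)x^{-\alpha}\lesssim1$, it implies

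$$\sup_s\|\mathcal D_sy\|_\infty+\|\mathcal D_sy\|_{\mathbb Y}\lesssim\|y\|_{\mathbb X}.\tag{24}$$

### Step 3. The fixed point

Let $M_t:S\to S$ be the flow of $-g\nabla z$, and put $m(s)=M_{s/\sigma}-\mathrm{id}$. Then $\partial_s(c_0t+m)=\sigma^{-1}\mathcal U(m)$ and $\|m\|_{\mathbb X}\lesssim\theta$.

The unknowns are a scalar function $a$ and an $\mathbb R^3$-valued function $y$. Set

$$Y=a\omega+y_{\tan},\qquad\xi=-(\mathcal D_sy)_{\tan},\qquad\mathcal R=\mathcal Q(m+Y)-\mathcal Q(m)+\xi\cdot\nabla(m+Y).$$

We solve

$$\partial_sa+\beta\mathcal Da=\omega\cdot\mathcal R,\qquad\partial_sy+\mathcal D_sy=\mathcal R,\qquad(a,y)(0)=(R^{\rm in}-1,0).\tag{25}$$

Since $\sigma^{-1}s_*^\alpha\le\theta^\alpha$, estimate (22) gives $\|\mathcal Q(Y)\|_{\mathbb Y}\lesssim\|Y\|_{\mathbb X}^2+\theta^\alpha$ on a small complex ball.

Fix a small $\rho$. Then fix $\theta$ so that $\theta^\alpha\le\rho^2$ and $\|m\|_{\mathbb X}\le\rho$. By Cauchy's formula, $\mathcal Q$ has Lipschitz constant $O(\rho)$ on balls of radius $O(\rho)$. By (24) and the tame product estimate in Hölder spaces,

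$$\|\xi\cdot\nabla(m+Y)\|_{\mathbb Y}\lesssim\|y\|_{\mathbb X}\|m+Y\|_{\mathbb X}.$$

So $(a,y)\mapsto\mathcal R$ vanishes at zero and has Lipschitz constant $O(\rho)$ on the ball of radius $\rho$. By (23), system (25) has a unique solution in that ball, and $\|(a,y)\|_{\mathbb X}\lesssim\varepsilon$.

Let $X=c_0t+\omega+m+Y$. Adding the equations in (25) gives

$$\partial_sX=\sigma^{-1}\mathcal U(m+Y)+\xi\cdot\nabla X .$$

The last term is tangent to $X(S)$. Hence $X(S)$ solves (1) for $0<t\le t_*:=\theta\sigma$. The initial value is attained uniformly, because $\|\partial_sY\|_\infty\lesssim s^{-\alpha}$. The enclosed volume is conserved.

### Step 4. Recentering

Fix $t\in(0,t_*]$. After translating by $-c_0t$, the interface is parametrized by $\omega+\tilde Y$, where $\tilde Y=Y\circ M_t^{-1}$. We have

$$\|\tilde Y\|_{W^{1,\infty}}\lesssim\varepsilon,\qquad\|\tilde Y\|_{C^3}\lesssim s^{-2}\varepsilon .$$

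For $|c|\le C\varepsilon$, the map $\omega\mapsto(\omega+\tilde Y-c)/|\omega+\tilde Y-c|$ is $O(\varepsilon)$-close to the identity in Lipschitz norm. So the interface is a radial graph about $c$. Its function $h^c$ depends continuously on $c$, and

$$h^c=\omega\cdot(\tilde Y-c)+O(\varepsilon^2)\quad\text{uniformly on }S.$$

Brouwer's theorem, applied to $c\mapsto c+\frac3{4\pi}\int_Sh^c\omega$, gives a centre for which $h=\Pi h$. The tame estimates for compositions and inverses give $\|h\|_{W^{1,\infty}}\lesssim\varepsilon$ and $\|h\|_{C^3}\lesssim s^{-2}\varepsilon$.

At $t=t_*$ we have $s_*^{-2}\lesssim\sigma^{-4}$, so $E(h(t_*))\lesssim\varepsilon$. For small $\varepsilon_1$, Theorem 1 continues the solution from $t_*$ for all time, with the stated bound. $\square$
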